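\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The cuspidal locus of a Segre surface]
{A short proof of the structure theorem for the cuspidal locus of Segre quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honda and Minagawa proved that the cuspidal locus in the dual variety of a Segre quartic surface is either empty or an irreducible surface, and determined its birational type for each of the sixteen Segre symbols. We give a short and elementary proof of this theorem, including the description of the branch divisor. The three cases of the theorem are separated by the degree of the minimal polynomial of the pencil of quadrics. In the hardest case, the Hessian of the tangent hyperplane sections becomes the squaring map of a five-dimensional algebra, and irreducibility follows from the monodromy along one explicit loop.
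\end{abstract}

\maketitle

\section{Introduction}

Hitchin's minitwistor correspondence \cite{Hi} produces three-dimensional Einstein--Weyl spaces from families of smooth rational curves on complex surfaces. Honda and Nakata \cite{HN} extended it to rational curves with nodes, and Honda \cite{Ho} showed that the case of one node leads to the Segre quartic surfaces $S\subset\CP_4$. The Einstein--Weyl space is then an open part of the dual variety $S^*$. One way for a curve to leave this open part is for its node to turn into a cusp. The closure of the set of hyperplanes which cut out such cuspidal curves is the {\em cuspidal locus} in $S^*$.

The main theorem of Honda and Minagawa \cite{HM} says that {\em the cuspidal locus is empty for two of the sixteen types of Segre surfaces, and is an irreducible surface for the others}. For seven types it is birational to $S$. For the last seven {\em it is birational to a double covering of $S$, whose branch divisor is formed by the lines containing at most one singular point of $S$}. Their proof uses linear systems on blowups of $S$, equisingular deformations of tacnodal curves, a classification of pencils of double conics, the table of lines on each type of surface, and a local study of three kinds of lines, which is completed by calculations with normal forms. We know of no other proof in the literature.

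The aim of this article is to derive the whole theorem from the linear algebra of the pencil of quadrics through $S$. From \cite{HM} we take the starting point, namely the Hessian of the tangent hyperplane sections and the double covering it defines, but we use none of the results of that paper.

Section \ref{s:cl} contains the definitions and the precise statement (Theorem \ref{thm:main}). In Section \ref{s:str}, we decide which tangent sections are cuspidal, and compute the Hessian by Cramer's rule. It follows that {\em the cuspidal locus is birational to a covering of $S$ of degree $\deg m-3$}, where $m$ is the minimal polynomial of the pencil (Proposition \ref{prop:E}). This settles nine of the sixteen types. In Section \ref{s:lines}, we treat the other seven together. For these, {\em the Hessian is the squaring map of the algebra $\CC[x]/(m)$} (Lemma \ref{lem:R}), and both the irreducibility and the branch divisor can be read off from this. The proof is concluded in Section \ref{s:conc}, where we also recover the local description of $S^*$ along the cuspidal locus. The Appendix, which is not needed for the theorem, determines the multiplicities of the branch lines for the last seven types, a question left open at the end of \cite{HM}.

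Several of the tools are known. For a smooth intersection of two quadrics in diagonal form, the polynomial $q_p$ below is the one which defines Jacobi's elliptic coordinates; see \cite{BM} for a recent use. The closest result to Lemmas \ref{lem:q} and \ref{lem:R} is due to Jeong \cite[Section 3]{Je}, who computed the discriminant of the second fundamental form of a smooth intersection of two quadrics of dimension at least three, and related it to the squaring of coordinates. The description of smooth quartic del Pezzo surfaces by the algebra $\CC[x]/(m)$, with $m$ square-free, is familiar in arithmetic geometry; see Skorobogatov \cite{Sk}. The cancellation of a common factor from the adjugate matrix of a pencil, used in Section \ref{ss:fac}, appears in \cite[Section 3]{FMS}. Our contribution is to apply these ideas to the cuspidal locus, in a form which is valid for singular and smooth surfaces alike.

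\section{Cuspidal locus of a Segre surface}\label{s:cl}

\subsection{The pencil of quadrics}\label{ss:pencil}
A Segre surface $S\subset\CP_4$ is the anticanonical model of a weak del Pezzo surface of degree four. We use the following classical facts, for which see \cite[Section 8.6]{Dol} and \cite[Chapter XIII]{HP}.
\begin{itemize}
\item $S$ is irreducible, and its homogeneous ideal is generated by a pencil of quadratic forms which has a non-degenerate member.
\item $S$ has finitely many singular points and finitely many lines.
\item The Segre symbol of the pencil is one of those in \eqref{list} below.
\end{itemize}

Put $V=\CC^5$. We use the same letter for a linear subspace of $V$ and its projectivization, and likewise for a non-zero vector and its point. Let $\ip{\cdot}{\cdot}$ be the bilinear form of a non-degenerate member of the pencil. There is a self-adjoint endomorphism $A$ of $V$ such that
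$$
S=\{p\mid \ip pp=\ip p{Ap}=0\}.
$$
The members of the pencil are
$$
Q_t(u,v)=\ip u{(t-A)v}\quad(t\in\CC),\qquad Q_\infty(u,v)=\ip uv,
$$
and we write $Q_t(v)$ for $Q_t(v,v)$. The form $Q_t$ is degenerate exactly when $t$ is an eigenvalue of $A$. By the Jacobian criterion, a point of $S$ is singular exactly when it is an eigenvector of $A$.

The Segre symbol lists the sizes of the Jordan blocks of $A$, with parentheses around blocks which share an eigenvalue. Let $r$ be the number of pairs of parentheses. The sixteen symbols are
\begin{equation}\label{list}
\begin{aligned}
r=0:\ \ &[11111],\ [1112],\ [113],\ [122],\ [14],\ [23],\ [5];\\
r=1:\ \ &[111(11)],\ [12(11)],\ [11(12)],\ [1(13)],\\
&[(11)3],\ [(12)2],\ [(14)];\\
r=2:\ \ &[1(11)(11)],\ [(11)(12)].
\end{aligned}
\end{equation}
Every pair of parentheses has the form $(1k)$. Hence the characteristic polynomial $\chi$ and the minimal polynomial $m$ of $A$ satisfy
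\begin{equation}\label{dm}
\chi=d\cdot m,\qquad \deg d=r,\qquad \deg m=5-r\ge3.
\end{equation}

\subsection{The Hessian, and the statement of the theorem}
The tangent plane of $S$ at a smooth point $p$ is
$$
W_p=\{v\in V\mid \ip pv=\ip{Ap}v=0\},
$$
and the hyperplanes containing it are
$$
H_{p,t}=\{v\in V\mid Q_t(p,v)=0\},\qquad t\in\CP_1.
$$
Each $Q_t$ induces a quadratic form on the two-dimensional space $W_p/\CC p$. Choosing a basis of this space, we put
$$
h_p(t)=\det\big(Q_t|_{W_p/\CC p}\big).
$$
We regard this polynomial as a binary form of degree two, so that $t=\infty$ may be a root.

If $p+v$ lies on the cone over $S$, then $2Q_t(p,v)=-Q_t(v)$. So $Q_t|_{W_p/\CC p}$ is, up to a constant factor, the quadratic part of the local equation of the section $H_{p,t}|_S$ at $p$. Thus $h$ is the Hessian denoted by $\bf H$ in \cite{HM}, and the section has an ordinary node at $p$ if and only if $h_p(t)\ne0$.

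Let $\bm D\subset S_\reg\times\CP_1$ be the zero divisor of $h$. Removing the components which lie over curves in $S$, we get a generically finite double covering $\bm D_S\to S_\reg$. Its {\em branch divisor} is defined as in \cite[Section 2.1]{HM}. Namely, if $y$ is a local equation of an irreducible curve on $S$ at a general point, we write $h=y^k\tilde h$ with $k$ as large as possible. The multiplicity of the curve in the branch divisor is the order to which the discriminant of $\tilde h$ vanishes along it.

Finally, let $\mathscr C\subset S^*$ be the set of hyperplanes whose sections have an ordinary cusp at a smooth point of $S$. The cuspidal locus is its closure $\overline{\mathscr C}$.

\begin{theorem}[Honda--Minagawa]\label{thm:main}
Let $S$ be a Segre surface, and let $r$ be as in \eqref{list}.
\begin{itemize}
\item[(i)] If $r=2$, then $\mathscr C$ is empty.
\item[(ii)] If $r=1$, then $\overline{\mathscr C}$ is an irreducible surface birational to $S$.
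\item[(iii)] If $r=0$, then $\overline{\mathscr C}$ and $\bm D_S$ are irreducible surfaces birational to each other. The components of the branch divisor of $\bm D_S$ are exactly the lines on $S$ which contain at most one singular point of $S$.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)}, the set $\mathscr C$ is connected.
\end{theorem}

This combines Corollaries 3.16, 3.17, 5.2 and Propositions 5.1, 5.3 of \cite{HM}. Here and below, numbers refer to the arXiv version.

\section{The cuspidal locus as a covering of the surface}\label{s:str}

\subsection{Tangent hyperplane sections}
Let $U$ be the set of smooth points of $S$ which lie on no line of $S$. It is a dense Zariski-open subset of $S$.

\begin{lemma}\label{lem:U}
A point $p\in S_\reg$ belongs to $U$ if and only if the discriminant of $h_p$ is non-zero.
\end{lemma}

\begin{proof}
The lines on $S$ through $p$ correspond to the common zeros of the forms $Q_t$ on $\mathbb P(W_p/\CC p)$. If there is a common zero, take it as the first basis vector. Then $h_p$ is minus the square of the off-diagonal entry, so its discriminant vanishes. If there is none, the pencil defines a map $\CP_1\to\CP_1$ of degree two. The roots of $h_p$ correspond to the branch values of this map, and there are exactly two of them.
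\end{proof}

\begin{lemma}\label{lem:cusp}
Let $p\in S_\reg$ and $t\in\CP_1$. The section $H_{p,t}|_S$ has an ordinary cusp at $p$ if and only if $p\in U$, $h_p(t)=0$, and $t$ is not an eigenvalue of $A$. In this case the section is a rational curve with no other singular point.
\end{lemma}

\begin{proof}
Write $H=H_{p,t}$, and suppose that $p$ is an ordinary cusp of $H|_S$. It is not a node, so $h_p(t)=0$. A line on $S$ through $p$ would be a smooth branch of $H|_S$, so $p\in U$. If $t$ were an eigenvalue, with eigenvector $v$, then $p$ and $v$ would be independent vectors in the kernel of $Q_t|_H$. Then $Q_t|_H$ would have rank at most two, and would be a product of two linear forms vanishing at $p$. But $Q_t|_H$ is the equation of $H|_S$ on the surface $H\cap\{Q_\infty=0\}$, which is smooth at $p$, and the local equation of an ordinary cusp is irreducible. So $t$ is not an eigenvalue.

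Conversely, assume the three conditions. Since $Q_t$ is non-degenerate, it defines a smooth conic in the plane $\mathbb P(H/\CC p)$. Since $h_p(t)=0$, the line $\mathbb P(W_p/\CC p)$ is tangent to this conic. Hence there are coordinates $X_0,\dots,X_3$ on $H$ in which $p=(1,0,0,0)$, $W_p=\{X_1=0\}$ and $Q_t|_H=X_2^2-X_1X_3$. Any other member of the pencil cuts out a quadric in $H$ with tangent plane $W_p$ at $p$. So the section has equations
$$
X_2^2=X_1X_3,\qquad X_0X_1=M(X_1,X_2,X_3)
$$
with a quadratic form $M$. We have $M(0,0,1)\neq0$, because otherwise the line $\{X_1=X_2=0\}$ through $p$ would lie on $S$.

It follows that $p$ is the only point of the section with $X_1=0$. In the chart $X_1=1$, the section is an affine line with coordinate $X_2$. In the chart $X_0=1$, we solve the second equation for $X_1$ near $p$, and the first becomes
$$
X_2^2=X_3\,M(0,X_2,X_3)+(\text{terms of order at least }4).
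$$
The coefficient of $X_3^3$ is non-zero, so this is an ordinary cusp.
\end{proof}

\subsection{Factorization of the Hessian}\label{ss:fac}
The polynomial
$$
\mu(t,x)=\frac{m(t)-m(x)}{t-x}
$$
is monic of degree $\deg m-1$ in $x$, and $\mu(t,A)=m(t)(t-A)^{-1}$. So
\begin{equation}\label{q}
q_p(t):=m(t)\,\ip p{(t-A)^{-1}p}=\ip p{\mu(t,A)p}
\end{equation}
is a polynomial in $t$ whose coefficients are quadratic forms in $p$.

\begin{lemma}\label{lem:q}
For $p\in S_\reg$ we have $h_p(t)=c(p)\,d(t)\,q_p(t)$, where $c$ is locally a nowhere vanishing holomorphic function. For each $a\in\CC$, the quadratic form $p\mapsto q_p(a)$ does not vanish identically on $S$.
\end{lemma}

\begin{proof}
Take a basis $p,v_1,v_2$ of $W_p$, and vectors $u,w$ with
$$
\ip pu=1,\quad \ip{Ap}u=0,\qquad \ip pw=0,\quad\ip{Ap}w=-1.
$$
Locally these choices can be made holomorphically in $p$. Let $G$ be the Gram matrix of $Q_t$ in the basis $p,\,w,\,v_1,\,v_2,\,u-tw$ of $V$. The determinant of this basis does not depend on $t$, so $\det G=-c(p)\chi(t)$ with $c(p)\ne0$. The first row of the symmetric matrix $G$ is $(0,1,0,0,0)$, so its upper left $4\times4$ minor is $-h_p(t)$.

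The linear form $\ip p{\cdot}$ takes the values $0,0,0,0,1$ on our basis. For general $t$, the vector $z=(t-A)^{-1}p$ satisfies $Q_t(z,\cdot)=\ip p\cdot$. So its coordinates form the last column of $G^{-1}$, and $\ip pz$ is the last of them. Cramer's rule gives
$$
\ip p{(t-A)^{-1}p}=\frac{h_p(t)}{c(p)\chi(t)},
$$
which is the first assertion.

If $\ip p{\mu(a,A)p}$ vanished on $S$, it would belong to the pencil, so that $\mu(a,A)=\alpha+\beta A$ for some constants $\alpha,\beta$. This contradicts the minimality of $m$, because $\mu(a,x)$ has degree $\deg m-1\ge2$.
\end{proof}

By \eqref{dm} and Lemma \ref{lem:q}, we may regard $q_p$ as a binary form of degree $2-r$. Put
$$
E=\{(p,t)\in U\times\CP_1\mid q_p(t)=0\}.
$$

\begin{proposition}\label{prop:E}
The projection $E\to U$ is an unramified covering of degree $2-r$. The morphism $(p,t)\mapsto H_{p,t}$ maps a dense Zariski-open subset $E^\circ$ of $E$ bijectively onto $\mathscr C$.
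\end{proposition}

\begin{proof}
For $p\in U$, the form $h_p$ has two simple roots by Lemma \ref{lem:U}, so its factor $q_p$ has $2-r$ simple roots. This proves the first assertion. Let $E^\circ$ be the part of $E$ where $t$ is not an eigenvalue. By Lemma \ref{lem:q}, its complement lies over a proper Zariski-closed subset of $U$, so $E^\circ$ is dense. The roots of $d$ are eigenvalues, so Lemma \ref{lem:cusp} shows that the image of $E^\circ$ is $\mathscr C$. The same lemma shows that $p$ is the only singular point of $H_{p,t}|_S$. Hence the hyperplane determines $p$, and then also $t$.
\end{proof}

\section{The double covering and its branch lines}\label{s:lines}

In this section we assume $r=0$. Then $m=\chi$ has degree five, and we may use $q$ in place of $h$ as the equation of $\bm D$. In particular, $E$ is a dense Zariski-open subset of $\bm D_S$.

\subsection{The Hessian as a square}
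Put $R=\CC[x]/(m)$. We represent elements of $R$ by polynomials of degree at most four, and write $R_j$ for the subspace of those of degree at most $j$.

\begin{lemma}\label{lem:R}
We can identify $V$ with $R$ in such a way that $A$ is multiplication by $x$,
$$
S=\{p\mid p^2\in R_2\},\qquad\text{and}\qquad q_p(x)=p^2\quad\text{for }p\in S.
$$
\end{lemma}

\begin{proof}
Since $m=\chi$, the $\CC[x]$-module $V$, on which $x$ acts as $A$, is isomorphic to $R$. As $A$ is self-adjoint, we have $\ip uv=\ip1{uv}$. Let $\tau:R\to\CC$ be the coefficient of $x^4$. The form $\tau(uv)$ is non-degenerate, since $\tau(x^{4-j}u)\neq0$ when $u$ has degree $j$. Hence $\ip uv=\tau(\gamma uv)$ for some $\gamma\in R$, and $\gamma$ is a unit because $\ip\cdot\cdot$ is non-degenerate. The algebra $R$ is a product of algebras $\CC[x]/(x-a)^e$, so every unit is a square. Composing our identification with multiplication by $\sqrt\gamma$, we obtain $\ip uv=\tau(uv)$.

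The equations of $S$ are now $\tau(p^2)=\tau(xp^2)=0$, which say that $p^2\in R_2$. Let $F(x)$ be the polynomial representing $p^2$. The polynomial $(F(t)-F(x))/(t-x)$ has degree less than four in $x$, so it is killed by $\tau$. Therefore
$$
q_p(t)=\tau\Big(\frac{m(t)F(x)}{t-x}\Big)=F(t)\,\tau\Big(\frac{m(t)}{t-x}\Big)
=F(t)\,\tau\big(\mu(t,x)\big)=F(t).
$$
This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:irr}
The surface $E$ is irreducible.
\end{proposition}

\begin{proof}
For small $s\in\CC$, the binomial series defines an element
$$
p(s)=\sqrt{1-sx^2}\in R
$$
which is holomorphic in $s$. It is a point of $S$ by Lemma \ref{lem:R}, and it is a smooth point because a unit of $R$ is not an eigenvector. We have $q_{p(s)}(t)=1-st^2$, so $p(s)\in U$ for $s\ne0$ by Lemma \ref{lem:U}. When $s$ goes once around $0$, the two roots $t=\pm s^{-1/2}$ are exchanged. Hence the unramified double covering $E$ of the connected manifold $U$ is connected. Being smooth, it is irreducible.
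\end{proof}

\subsection{The branch divisor}\label{ss:br}
Write $m=g^2f$ with $f$ and $g$ monic and $f$ square-free. The set
$$
N=\{p\in R\mid p^2=0\}
$$
consists of the multiples of $gf$, so it is a vector space of dimension $\deg g\le2$. Its projectivization lies on $S$.

Up to scalars, the eigenvectors of $A$ are $n_a=m/(x-a)$, where $a$ is a root of $m$. They satisfy $u\,n_a=u(a)\,n_a$ for all $u\in R$, and in particular $n_a^2=m'(a)\,n_a$. As $n_a$ has degree four, it lies on $S$ exactly when $m'(a)=0$. Thus {\em the singular points of $S$ correspond to the distinct roots of $g$, and all of them lie on $N$.}

\begin{proposition}\label{prop:br}
The components of the branch divisor of $\bm D_S$ are exactly the lines on $S$ which contain at most one singular point of $S$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:U}, the discriminant of $q_p$ vanishes on $S_\reg$ exactly along the lines. So every component of the branch divisor is a line. If a line is different from $N$, then $q_p=p^2$ does not vanish identically on it, so it is a component. Such a line contains at most one singular point, because two singular points would span $N$.

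It remains to examine $N$ itself when $\deg g=2$. Take coordinates $(y,z)$ on $S$ at a general point of $N$, with $N=\{y=0\}$, and represent the nearby points by a holomorphic function $p(y,z)\in R$. Write $p^2=y^k\tilde q$ with $k\ge1$ as large as possible. Substituting this into the identity $p\,\partial_y(p^2)=2p^2\,\partial_yp$ and dividing by $y^{k-1}$, we get
$$
p\,(k\tilde q+y\,\partial_y\tilde q)=2y\,\tilde q\,\partial_yp .
$$
Hence $p\,\tilde q=0$ in $R$ along $N$. A general point of $N$ is $p=gf\lambda$ with $\lambda\in R_1$ prime to $g$. So $g^2f$ divides $gf\lambda\tilde q$, and therefore $g$ divides $\tilde q$. Since $\tilde q\in R_2$, it is a non-zero scalar multiple of $g$ at a general point of $N$. Consequently $N$ is a component of the branch divisor if and only if $g$ has a double root. This is the case in which $N$ contains one singular point rather than two.
\end{proof}

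\begin{remark}
For the symbols $[14]$ and $[5]$, the line $N$ contains only one singular point, and yet the Hessian vanishes identically over it. These two lines are exceptions to the first assertion of \cite[Proposition 4.5]{HM}. The proof above shows that the description of the branch divisor is not affected.
\end{remark}

\section{Conclusions}\label{s:conc}

\subsection{Proof of Theorem \ref{thm:main}}
If $r=2$, then $E$ is empty by Proposition \ref{prop:E}, and so is $\mathscr C$. If $r=1$, then $E\simeq U$. If $r=0$, then $E$ is dense in $\bm D_S$ and is irreducible by Proposition \ref{prop:irr}. In the last two cases, $\mathscr C$ is the image of the irreducible surface $E^\circ$ under an injective morphism. Hence $\mathscr C$ is connected, and $\overline{\mathscr C}$ is an irreducible surface birational to $E$. The branch divisor is given by Proposition \ref{prop:br}. \qed

\medskip
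In \cite[Section 2.1]{HM}, the cuspidal locus is defined as the union of those components of the closed image of $\bm D$ in $S^*$ whose general point lies in $\mathscr C$. This image has dimension at most two, so the theorem shows that the union is $\overline{\mathscr C}$.

\subsection{The dual variety along the cuspidal locus}
Theorems 2.2 and 2.3 of \cite{HM} describe $\overline{\mathscr C}$ and $S^*$ near a point of $\mathscr C$. We have not needed them, but they also admit a brief proof. As in \cite{HM} we use versality, which can be checked here without cohomology.

\begin{proposition}
Around any $H\in\mathscr C$, there are holomorphic coordinates $s_1,\dots,s_4$ on $\CP_4^*$ in which $S^*=\{4s_1^3+27s_2^2=0\}$ and $\overline{\mathscr C}=\{s_1=s_2=0\}$.
\end{proposition}

\begin{proof}
We use the standard criterion for versality \cite[Chapter II, Section 1]{GLS}. Consider a deformation of the cusp $y^2=z^3$ over a smooth base, and suppose that the derivatives of its equation with respect to the parameters span $\CC\{y,z\}/(y,z^2)$. Then the deformation is isomorphic to the pull-back of the family $y^2=z^3+s_1z+s_2$ by a submersion.

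For the family of hyperplane sections of $S$, these derivatives, together with the equation of $H$, span all affine linear functions. Such functions realize every 1-jet on $S$ at the cusp, so the criterion applies. By Lemma \ref{lem:cusp}, $H|_S$ is smooth away from the cusp. So nearby sections avoid the singular points of $S$ and are smooth outside a small neighborhood of the cusp. Such a section is therefore singular exactly when $4s_1^3+27s_2^2=0$, and cuspidal exactly when $s_1=s_2=0$.
\end{proof}

\section{Appendix. Multiplicities of the branch lines}

We assume $r=0$ and keep the notation of Section \ref{s:lines}.

\begin{proposition}
Let $l\subset S$ be a line with at most one singular point of $S$. Its multiplicity in the branch divisor is
\begin{itemize}
\item $1$, if $l$ contains no singular point;
\item $e$, if $l\ne N$ and $l$ contains $n_a$, where $a$ is a root of $m$ of multiplicity $e$;
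\item $2$, if $l=N$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $p^2=q_0+q_1x+q_2x^2$ and $\Delta=q_1^2-4q_0q_2$, and let $\ord$ be the order of vanishing along $l$. Suppose that $0$ is a root of $m$ of multiplicity $e\ge2$, and write $p\equiv p_0+p_1x+\dots+p_{e-1}x^{e-1}$ modulo $x^e$. Comparing coefficients gives $q_0=p_0^2$, $q_1=2p_0p_1$ and $\Delta=4p_0^2(p_1^2-q_2)$, and further
\begin{align}
q_2=p_1^2+2p_0p_2,\quad \Delta&=-8p_0^3p_2 &&\text{if }e\ge3,\label{e3}\\
p_0p_3+p_1p_2&=0&&\text{if }e\ge4,\label{e4}\\
2p_0p_4+2p_1p_3+p_2^2&=0&&\text{if }e=5.\label{e5}
\end{align}
Any root of $m$ can be moved to $0$ by translating $x$.

First let $l\ne N$, and let $p$ be a general point of $l$, so that no other line passes through $p$. By Lemma \ref{lem:U}, $p^2=\lambda^2$ for some non-zero $\lambda\in R_1$.

If $p$ is a unit, then $p=\varepsilon\lambda$ with $\varepsilon^2=1$. The line $\varepsilon R_1$ lies on $S$, so it is $l$. It does not meet $N$, so it contains no singular point. Squaring is locally biholomorphic at a unit, so $q_0,q_1,q_2$ are local coordinates on the cone over $S$. Hence $\ord\Delta=1$.

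If $p$ is not a unit, then after translating $x$ and scaling $p$ we have $m(0)=0$ and $p^2=x^2$. If $0$ were a simple root of $m$, we would have $p=\varepsilon x$ with $\varepsilon^2=1$ and $l=\varepsilon R_1$, whose general point is a unit. So $e\ge2$. Since $(p+\beta n_0)^2=x^2$ for all $\beta\in\CC$, the line $l$ joins $p$ to $n_0$. Modulo $x^e$, its points other than $n_0$ are $\pm x+\beta x^{e-1}$, with a fixed sign and arbitrary $\beta$. Thus $\ord p_1=\ord p_{e-1}=0$, and $p=xu$ for a unit $u$. The vector $u^{-1}$ is tangent to the cone over $S$ at $p$, because $pu^{-1}\in R_2$. Its constant term is non-zero, so $\ord p_0=1$. If $e=2$, then $p_1^2-q_2$ is not identically zero on $l$. If $e\ge3$, then $\ord p_2=e-3$: this is clear for $e=3$ and follows from \eqref{e4} for $e=4$, while for $e=5$ we get $\ord p_3=1$ from \eqref{e5} and then use \eqref{e4}. In all cases $\ord\Delta=e$.

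Finally let $l=N$, so that we may assume $g=x^2$. The multiplicity is $\ord\Delta-2k$, where $k=\min_i\ord q_i$. Among three linear forms defining $N$, at least one has order one.

If $m=x^4(x-b)$ with $b\ne0$, then $N=\{p_0=p_1=p(b)=0\}$. By \eqref{e4}, $p_0$ and $p_1$ have the same order $j$. Then $q_0,q_1,q_2$ have orders $2j,2j,j$, so $p(b)^2=q_p(b)$ has order $j$. This forces $j=2$. Hence $k=2$ and $\ord\Delta=6$.

If $m=x^5$, then $N=\{p_0=p_1=p_2=0\}$. From \eqref{e4} we get $\ord p_0=\ord p_1+\ord p_2$, and then \eqref{e5} gives $\ord p_1=2\ord p_2$. So $p_0,p_1,p_2$ have orders $3,2,1$. By \eqref{e3}--\eqref{e5}, $q_2$ equals $5p_1^2$ up to terms of higher order. Hence $k=4$ and $\ord\Delta=10$. In both cases the multiplicity is two.
\end{proof}

This confirms the values predicted at the end of \cite{HM} for the lines through exactly one singular point on the surfaces $[1112]$, $[113]$ and $[122]$. For $[14]$, $[23]$ and $[5]$, some of the values differ from those suggested by Table 1 of that paper.

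\end{document}
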